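\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Short proofs of the multiplicity bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given for the theorems of Herzog and Zheng on the
multiplicity conjecture, and for the conjecture itself with its cases of
equality.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a standard graded polynomial ring over an
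arbitrary field, with graded maximal ideal $\mm$. Let $I\subset\mm$ be a
graded ideal of codimension $s$, and let $e(R)$ be the multiplicity of
$R=S/I$. We write the minimal graded free resolution of $R$ as
\[
0\To F_p\To\cdots\To F_1\To F_0=S,\qquad F_i=\bigoplus_j S(-d_{ij}).
\]
The smallest and the largest shift $d_{ij}$ of $F_i$ are denoted by
$m_i=m_i(I)$ and $M_i=M_i(I)$. The resolution is {\em pure} when $m_i=M_i$
for all $i$. One has $p\geq s$, with equality exactly when $R$ is
Cohen--Macaulay.

Huneke and Miller \cite{HM} found that $e(R)=m_1\cdots m_s/s!$ for a
Cohen--Macaulay ring with a pure resolution. This led Herzog, Huneke and
Srinivasan to two conjectures, see \cite{HS}.

\medskip\noindent
{\bf Conjecture 1.} {\em If $R$ is Cohen--Macaulay, then
$m_1\cdots m_s\leq s!\,e(R)\leq M_1\cdots M_s$.}

\medskip\noindent
{\bf Conjecture 2.} {\em The inequality $s!\,e(R)\leq M_1\cdots M_s$ holds
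for every $R$.}

\medskip
The {\em improved multiplicity conjecture} of Herzog and Zheng \cite{HZ},
suggested by results of Migliore, Nagel and R\"omer \cite{MNR}, adds that
equality in either conjecture forces $R$ to be Cohen--Macaulay with a pure
resolution. Herzog and Zheng proved that the bounds pass to quotients by
regular sequences, and that Conjecture 2 holds in the limit over the powers
of any ideal. They also established the improved conjecture for ideals of
codimension $2$, for componentwise linear ideals, for perfect ideals with a
quasi-pure resolution, and for ideals of maximal minors of maximal height.
Puthenpurakal \cite{P} refined the limit theorem for several classes of
ideals.

The general case was settled by Eisenbud and Schreyer \cite{ES1} and by Boij
and S\"oderberg \cite{BS1,BS2}. It is a consequence of their theorem that
every Betti table is a positive combination of pure tables. The shortest
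version of that proof known to us is in \cite{ES2}; another treatment of the
decomposition is in \cite{EE}. In \cite{ES2} one determines the outer faces
of the fan of pure tables, proves two positivity theorems for functionals
defined by supernatural bundles, constructs pure resolutions of all types,
and compares the Hilbert series of pure tables.

In Section 1 we prove the theorem on regular sequences
\cite[Theorem 1.1]{HZ}. A one-line induction replaces the case distinctions
and estimates of the original proof.

In Section 2 we prove the limit theorem \cite[Theorem 2.1]{HZ}. The
inequality comes from Hilbert--Samuel polynomials and a complete
intersection inside each power of the ideal. We need neither reductions of
ideals nor Kodiyalam's description of the slope of the regularity.

Section 3 contains the main point of this note, a direct proof of the
improved multiplicity conjecture for all $R$. It covers at once the four
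classes treated in \cite[Section 3]{HZ}, and it uses no decomposition of
Betti tables. We attach to $R$ an algebra of vector space dimension
$s!\,e(R)$ with generators $t_1,\ldots,t_s$. The K\"unneth formula shows
that the monomials $t_1^{u_1}\cdots t_s^{u_s}$ with all $u_k<M_k$ span this
algebra. If $R$ is Cohen--Macaulay, it also shows that those with all
$u_k<m_k$ are linearly independent.

The tools of Section 3 come from Eisenbud and Schreyer. Our line bundles are
the ones whose direct images are their supernatural bundles
\cite[Theorem 6.1]{ES1}, and the idea of tensoring a resolution with such
bundles is theirs. Inclusions between these line bundles were used by
Berkesch, Erman, Kummini and Sam \cite[Section 6]{BEKS}. What appears to be
new is that the two bounds, and both cases of equality, can be read off from
the restriction of sections to one finite scheme.

\section{Factoring out a regular sequence}

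In the following statement $R$ need not be Cohen--Macaulay.

\begin{Theorem}\label{regular}
Let $f_1,\ldots,f_r$ be a homogeneous $R$-regular sequence and
$J=(I,f_1,\ldots,f_r)$.
\begin{enumerate}
\item[(a)] If $s!\,e(R)\geq\prod_{i=1}^s m_i(I)$, then
$(s+r)!\,e(S/J)\geq\prod_{i=1}^{s+r}m_i(J)$.
\item[(b)] If $s!\,e(R)\leq\prod_{i=1}^s M_i(I)$, then
$(s+r)!\,e(S/J)\leq\prod_{i=1}^{s+r}M_i(J)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
It is enough to treat $r=1$. Let $d=\deg f_1$. Then $J$ has codimension
$s+1$ and $e(S/J)=d\,e(R)$. The mapping cone of multiplication by $f_1$
resolves $S/J$ minimally, with terms $F_i\oplus F_{i-1}(-d)$. So the numbers
$m_i'=m_i(J)$ satisfy $m_i'\leq m_i$ and $m_{i+1}'\leq m_i+d$ for
$0\leq i\leq s$. We claim that
\[
m_1'\cdots m_{k+1}'\leq (k+1)\,d\,m_1\cdots m_k\qquad(0\leq k\leq s).
\]
For $k=0$ this says $m_1'\leq d$. For $k>0$, induction gives
\[
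m_1'\cdots m_{k+1}'\leq (m_1'\cdots m_k')\,m_k+(m_1'\cdots m_k')\,d
\leq k\,d\,m_1\cdots m_k+d\,m_1\cdots m_k.
\]
The case $k=s$ yields (a). For (b), use the maximal shifts and reverse every
inequality between shifts.
\end{proof}

\section{The limit over the powers of an ideal}

\begin{Theorem}\label{limit}
The numbers
\[
\lambda_k=\frac{s!\,e(S/I^k)}{M_1(I^k)\cdots M_s(I^k)}
\]
converge for $k\to\infty$, and their limit is at most $1$.
\end{Theorem}

Here and in the next section we need a standard fact. The argument for the
maximal shifts is the one used in \cite{HZ}.

\begin{Lemma}\label{increase}
One has $0=m_0<m_1<\cdots<m_p$ and $0=M_0<M_1<\cdots<M_s$.
\end{Lemma}

\begin{proof}
By minimality, the matrix of $F_i\to F_{i-1}$ has entries in $\mm$ and no
zero column. Hence $m_i>m_{i-1}$. A zero row would give a basis element of
$F_{i-1}^*$ that is a cycle of the dual complex. It would not be a boundary,
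because boundaries lie in $\mm F_{i-1}^*$. For $i\leq s$ this is impossible,
since $\Ext_S^{i-1}(R,S)=0$. Hence $M_i>M_{i-1}$ for $i\leq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
We may assume that $I\neq0$ and that $K$ is infinite. By the associativity
formula \cite[Corollary 4.7.8]{BH},
\[
e(S/I^k)=\sum_P\ell(S_P/I^kS_P)\,e(S/P),
\]
where $P$ runs through the primes of height $s$ containing $I$. The lengths
are Hilbert--Samuel functions. So for large $k$, $e(S/I^k)$ is a polynomial
in $k$ with leading term $Ek^s/s!$ for some $E>0$.

Fix $k$ and put $d=M_1(I^k)$. The forms of degree $d$ in $I^k$ generate an
ideal containing $\mm^dI^k$, so $s$ general ones are a regular sequence. Let
$L\subset I^k$ be the ideal generated by this sequence. Then $S/L^j$ is
filtered by $\binom{j+s-1}{s}$ shifted copies of $S/L$, and therefore
\[
e(S/I^{jk})\leq e(S/L^j)=\binom{j+s-1}{s}d^s.
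\]
Letting $j\to\infty$ and using Lemma \ref{increase}, we get
\[
Ek^s\leq d^s\leq M_1(I^k)\cdots M_s(I^k)\qquad\text{for every }k\geq1.
\]
Thus $0<\lambda_k\leq s!\,e(S/I^k)/(Ek^s)$, and the last expression tends
to $1$.

It remains to see that $\lambda_k$ converges. Each $M_i(I^k)$ is a linear
function of $k$ for large $k$, by Cutkosky, Herzog and Trung \cite{CHT}; see
also \cite{K}. So $\lambda_k$ is eventually a bounded rational function of
$k$, and it converges.

For completeness we recall their reason for the linearity. Let
$g_1,\ldots,g_r$ be forms generating $I$. The module
$\bigoplus_k\Tor_{i-1}^S(I^k,K)$ is a Koszul homology module of the Rees
algebra. It is therefore finitely generated over $K[y_1,\ldots,y_r]$, where
$y_l$ has bidegree $(1,\deg g_l)$. Pass to the initial module of its
relations and take a multigraded prime filtration. This writes its Hilbert
function as a finite sum of Hilbert functions of shifted polynomial rings in
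subsets of the $y_l$. For large $k$, the $k$th component of such a ring is
zero or has top degree linear in $k$. Finally, a maximum of finitely many
linear functions is eventually linear.
\end{proof}

The comparison with a complete intersection is taken from \cite{HZ}, where
it is made inside a special reduction of $I$. Making it inside $I^k$ is what
shortens the proof.

\section{The two bounds and the cases of equality}

\begin{Theorem}\label{main}
Let $R=S/I$ have codimension $s$.
\begin{enumerate}
\item[(a)] One has $s!\,e(R)\leq M_1\cdots M_s$. Equality holds if and only
if $R$ is Cohen--Macaulay with a pure resolution.
\item[(b)] If $R$ is Cohen--Macaulay, then $s!\,e(R)\geq m_1\cdots m_s$.
Equality holds if and only if the resolution is pure.
\end{enumerate}
\end{Theorem}

The case $I=0$ is trivial, so let $s\geq1$. Extending $K$ and adjoining a
variable to $S$ do not change $s$, $p$, $e(R)$ or the shifts. So we assume
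that $K$ is infinite and that $N=n-1\geq s$.

View $\PP^N=\operatorname{Proj}S$ as the space of binary forms of degree
$N$. Multiplication of $N$ binary linear forms is a morphism
\[
\pi\colon X=(\PP^1)^N\To\PP^N,\qquad \pi^*\OO(1)=\OO(1,\ldots,1).
\]
It is finite by unique factorization. A finite morphism between smooth
varieties of the same dimension is flat \cite[Theorem 23.1]{Ma}, so $\pi$ is
flat.

Let $K'$ be the function field of $(\PP^1)^{N-s}$, and let
$Y=(\PP^1_{K'})^s$ be the generic fibre of the projection of $X$ onto its
last $N-s$ factors. The map $Y\to X$ is locally a localization. Hence it is
flat, and its image contains the generic point of $X$. It pulls
$\OO(c_1,\ldots,c_N)$ back to $\OO(c_1,\ldots,c_s)$. On $Y$, all vector
space dimensions are taken over $K'$.

Let $W$ be $X$ or $Y$, let $r$ be its number of factors, and let
$\II_W\subset\OO_W$ be the ideal sheaf generated by $I$. For
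$a\in\mathbb{Z}^r$ put $\LL_a=\OO_W(a_1-1,\ldots,a_r-1)$. We pull the
resolution of $I$ back to $W$ and tensor it with $\LL_a$. By flatness we
obtain an exact complex
\begin{equation}\label{complex}
0\To\EE_p\To\cdots\To\EE_1\To\EE_0\To0,
\end{equation}
where
\[
\EE_0=\II_W\otimes\LL_a,\qquad
\EE_i=\bigoplus_j\OO_W(a_1-1-d_{ij},\ldots,a_r-1-d_{ij})\quad(i\geq1).
\]
On $\PP^1$, the only nonzero cohomology of $\OO(a_k-1-d)$ is $H^0$ if
$d<a_k$ and $H^1$ if $d>a_k$. There is none if $d=a_k$. The K\"unneth
formula therefore gives the following rule for $i\geq1$.

\medskip
\begin{itemize}
\item[$(*)$] {\em $H^q(\EE_i)\neq0$ if and only if some shift of $F_i$
differs from all entries of $a$ and exceeds exactly $q$ of them.}
\end{itemize}
\medskip

Two lemmas precede the proof of the theorem. The first is the usual chase
through an exact complex.

\begin{Lemma}\label{chase}
Suppose that $H^{i+c}(\EE_i)\neq0$ for some integers $i$ and $c$. Then
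$H^{j+c+1}(\EE_j)\neq0$ for some $j<i$, or $H^{j+c-1}(\EE_j)\neq0$ for some
$j>i$.
\end{Lemma}

\begin{proof}
Split (\ref{complex}) into exact sequences
$0\to\BB_j\to\EE_j\to\BB_{j-1}\to0$, and suppose that the conclusion fails.
Then $H^{j+c}(\BB_{j-1})\to H^{j+c+1}(\BB_j)$ is surjective for $j<i$, and
$H^{j+c-1}(\BB_{j-1})\to H^{j+c}(\BB_j)$ is injective for $j>i$. Since
$\BB_j=0$ for $j<0$ and for $j\geq p$, we get $H^{i+c}(\BB_{i-1})=0$ and
$H^{i+c}(\BB_i)=0$. Hence $H^{i+c}(\EE_i)=0$.
\end{proof}

The second rests on the classical power sum identities for the shifts,
see \cite{PS,HK}.

\begin{Lemma}\label{length}
The subscheme $Z\subset Y$ defined by $\II_Y$ is finite, and
$A=H^0(\OO_Z)$ has dimension $s!\,e(R)$.
\end{Lemma}

\begin{proof}
Computing the Hilbert series of $R$ from its resolution gives
\[
\sum_{i\geq0}\sum_j(-1)^iz^{d_{ij}}=(1-z)^sh(z),
\]
where $h$ is a polynomial with $h(1)=e(R)$. Apply $(z\,d/dz)^l$ and set
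$z=1$. This shows that $\sum_{i,j}(-1)^id_{ij}^{\,l}$ is $0$ for $l<s$ and
$(-1)^ss!\,e(R)$ for $l=s$. By (\ref{complex}) it follows that
\[
\chi(\OO_Z\otimes\LL_a)=\sum_{i\geq0}\sum_j(-1)^i\prod_{k=1}^s(a_k-d_{ij})
=s!\,e(R)
\]
for every $a$. So the Hilbert polynomial of $Z$ with respect to
$\OO_Y(1,\ldots,1)$ is the constant $s!\,e(R)$.
\end{proof}

As $K'$ is infinite, we can choose affine coordinates $t_1,\ldots,t_s$ on
the factors of $Y$ so that $Z$ misses every divisor $t_k=\infty$. Then $A$
is a quotient of $K'[t_1,\ldots,t_s]$. Let $a$ have positive entries. Then
$H^1(Y,\LL_a)=0$, and $H^0(Y,\LL_a)$ is the space $V_a$ of polynomials of
degree less than $a_k$ in each $t_k$. Thus $\dim V_a=a_1\cdots a_s$, and the
residue class map $\rho_a$ fits into an exact sequence
\begin{equation}\label{rho}
0\To H^0(Y,\EE_0)\To V_a\stackrel{\rho_a}{\To}A\To H^1(Y,\EE_0)\To0.
\end{equation}
If $a\leq b$ componentwise, then $V_a\subset V_b$ and $\rho_a$ is the
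restriction of $\rho_b$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=(m_1,\ldots,m_s)$ and $M=(M_1,\ldots,M_s)$. We make four choices of
$a$, and use $(*)$, (\ref{rho}) and Lemma \ref{increase} each time.

\medskip
(i) {\em The upper bound.} Take $W=Y$ and $a=M$. For $j\geq1$, a shift of
$F_j$ exceeds at most $j-1$ entries of $a$. Indeed, it is at most $M_j$ if
$j\leq s$, and there are only $s$ entries if $j>s$. So $H^j(\EE_j)=0$ for
all $j\geq1$. Lemma \ref{chase} with $i=0$ and $c=1$ gives $H^1(\EE_0)=0$.
Hence $\rho_M$ is surjective, and $s!\,e(R)\leq M_1\cdots M_s$.

\medskip
(ii) {\em The lower bound.} Let $p=s$, and take $W=Y$ and $a=m$. For
$1\leq j\leq s$, a shift of $F_j$ either equals $a_j$ or exceeds at least
$j$ entries of $a$. So $H^{j-1}(\EE_j)=0$ for all $j\geq1$. Lemma
\ref{chase} with $i=c=0$ gives $H^0(\EE_0)=0$. Hence $\rho_m$ is injective,
and $s!\,e(R)\geq m_1\cdots m_s$.

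\medskip
If $R$ is Cohen--Macaulay with a pure resolution, then $m=M$, and both
bounds are attained. We now show that they are strict otherwise.

\medskip
(iii) {\em Strictness in} (a). Suppose that $p>s$ or that the resolution is
not pure. Let $i$ be the smallest index in $\{1,\ldots,s\}$ with $m_i<M_i$.
If there is none, then $p>s$, and we put $i=s+1$. Take $W=X$ and
\[
a=(m_1,\ldots,m_{i-1},\,m_i+1,\ldots,m_i+1)\in\mathbb{Z}^N.
\]
The cohomology of (\ref{complex}) is as follows.
\begin{itemize}
\item For $1\leq j<i$ all shifts of $F_j$ equal $a_j$, so $\EE_j$ has no
cohomology.
\item The shift $m_i$ shows that $H^{i-1}(\EE_i)\neq0$.
\item For $j>i$ no shift of $F_j$ is smaller than an entry of $a$, so
$\EE_j$ has cohomology only in degree $N$. Since $p\leq N+1$ by Hilbert's
syzygy theorem, $H^{j-2}(\EE_j)=0$.
\end{itemize}
Lemma \ref{chase} with $c=-1$ leaves only the possibility
$H^0(X,\II_X\otimes\LL_a)\neq0$. A nonzero section of $\LL_a$ does not
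vanish at the generic point of $X$. Restriction to $Y$ therefore gives a
nonzero element in the kernel of $\rho_{(a_1,\ldots,a_s)}$. As
$(a_1,\ldots,a_s)\leq M$, the surjection $\rho_M$ is not injective. Thus
$s!\,e(R)<M_1\cdots M_s$.

\medskip
(iv) {\em Strictness in} (b). Suppose that $p=s$ and that the resolution is
not pure. Let $i$ be the largest index with $m_i<M_i$. Take $W=Y$ and
\[
a=(M_i-1,\ldots,M_i-1,\,M_{i+1},\ldots,M_s)\in\mathbb{Z}^s.
\]
This time we find the following.
\begin{itemize}
\item For $j>i$ all shifts of $F_j$ equal $a_j$, so $\EE_j$ has no
cohomology.
\item The shift $M_i$ shows that $H^i(\EE_i)\neq0$.
\item For $1\leq j<i$ no shift of $F_j$ exceeds an entry of $a$, so
$H^{j+1}(\EE_j)=0$.
\end{itemize}
Lemma \ref{chase} with $c=0$ gives $H^1(\EE_0)\neq0$, so $\rho_a$ is not
surjective. As $m\leq a$, the injection $\rho_m$ is not surjective either.
Thus $s!\,e(R)>m_1\cdots m_s$.
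\end{proof}

\begin{Remarks}
(a) The Cohen--Macaulay hypothesis is needed for both assertions of Theorem
\ref{main}(b). The ring $K[x,y]/(x^2,xy)$ violates the inequality. The ring
$K[x,y,z]/(x^2,xy,y^3,y^2z)$ has codimension $2$ and multiplicity
$3=m_1m_2/2$, but its resolution is not pure.

(b) The inequality in step (i) can also be obtained from the first
positivity theorem of \cite[Section 3]{ES2}. One applies it to the
resolution of $I$ and a supernatural sheaf of dimension $s$ with roots
$-M_1,\ldots,-M_s$. The theory in \cite{BS2,ES1,ES2} gives more than Theorem
\ref{main}, namely the whole cone of Betti tables and bounds for the Hilbert
series. These further results are not reproved here.
\end{Remarks}

\end{document}
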